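\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\rmd{\mathrm{d}}
\newcommand\rmi{\mathrm{i}}
\newcommand\rme{\mathrm{e}}
\newcommand\id{\mathrm{id}}
\newcommand\cX{\mathcal{X}}
\newcommand\cL{\mathcal{L}}
\newcommand\eps{\varepsilon}
\newcommand\Res{\operatorname{Res}}
\newcommand\sk{\operatorname{S}_{\kappa}}
\newcommand\ck{\operatorname{C}_{\kappa}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\title{Classification of integrable homogeneous Hamiltonian systems in 2D constant curvature spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study natural Hamiltonian systems on the sphere and the hyperbolic plane with potentials $\sk^m(r)U(\varphi)$. The known integrability conditions restrict one number computed at a critical point of $U$. We determine the function $U$ itself. For every integer $m\neq-1,-4$ and every meromorphic $U$ with a Darboux point, the system is meromorphically integrable in exactly four classical cases. For $m=-1,-4$ the same holds if $U$ is rational in $\rme^{\rmi\varphi}$, or if it is real, periodic and has no real poles.
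\end{abstract}

\noindent{\small Key words: Liouville integrability; Morales--Ramis--Sim\'o theory; holonomy; homogeneous potentials; constant curvature spaces}

\section{Introduction}

Homogeneous potentials in flat space are the standard testing ground for the differential Galois approach to integrability. They have straight line solutions, and the variational equations along these solutions are hypergeometric. Morales and Ramis \cite{MR} deduced from this that the Hessian eigenvalues of an integrable potential belong to an explicit table. The table is infinite, so further tools are needed to find the integrable potentials. Among them are relations between the eigenvalues \cite{MP} and higher variational equations \cite{MRS,C1,C2}.

A curved version of this problem was proposed by Maciejewski, Szumi\'nski and Przybylska \cite{MSP}. For a curvature $\kappa\neq0$ put $\sk(r)=\sin(\sqrt\kappa\,r)/\sqrt\kappa$ and $\ck(r)=\cos(\sqrt\kappa\,r)$. Their Hamiltonian is
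\begin{equation}\label{eq:H}
H=\frac12\Bigl(p_r^2+\frac{p_\varphi^2}{\sk^2(r)}\Bigr)+V,\qquad V=\sk^m(r)U(\varphi),
\end{equation}
where $m\in\Z$ and $U$ is meromorphic on $\C$. We call $\varphi_0\in\C$ a \emph{Darboux point} if $U'(\varphi_0)=0$ and $U(\varphi_0)\neq0$. For $m\neq0$ its eigenvalue is
\[
\lambda=1+\frac{U''(\varphi_0)}{mU(\varphi_0)}.
\]
The main theorem of \cite{MSP} says that integrability forces $(m,\lambda)$ into one of four families. It is obtained from the zero energy level. It leaves infinitely many values of $\lambda$ for every $m$, gives no restriction for $m\equiv2\pmod 4$, and does not cover $m=0$. For $m=1$ the same paper reduces the list to $\lambda\in\{0,1\}$. Later works \cite{S,SE} give necessary conditions for other classes of metrics. We do not know of an earlier classification for~\eqref{eq:H}.

The complex phase space has coordinates $(\ck,\sk,\varphi,p_r,p_\varphi)$, where $\ck^2+\kappa\sk^2=1$, $\sk\neq0$, and $\varphi\in\C$ is not a pole of $U$. The system is \emph{meromorphically integrable} if it has a first integral $F$ which is meromorphic on this space and functionally independent of $H$. It is \emph{rationally integrable} if $F$ can be chosen rational in $\ck,\sk,p_r,p_\varphi$, with coefficients meromorphic in $\varphi$. Our main result is the following.

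\begin{theorem}\label{th:1}
Let $\kappa\neq0$ and $m\in\Z\setminus\{-1,-4\}$, and assume that $U$ has a Darboux point. The system~\eqref{eq:H} is meromorphically integrable if and only if $(m,U)$ belongs to the list
\begin{equation}\label{eq:list}
\begin{array}{cll}
\text{case}&m&U(\varphi)\\[0.3em]
1&-2&\text{arbitrary}\\
2&\text{arbitrary}&c_0\\
3&\text{arbitrary}&(c_1\cos\varphi+c_2\sin\varphi)^m\\
4&2&c_0+c_1\cos2\varphi+c_2\sin2\varphi
\end{array}
\end{equation}
with $c_i\in\C$. For rational integrability the same equivalence holds without any assumption on Darboux points.
\end{theorem}

The two remaining degrees need a different argument.

\begin{theorem}\label{th:2}
Let $\kappa\neq0$ and $m\in\{-1,-4\}$. Assume that $U$ has a Darboux point and that~\eqref{eq:H} is meromorphically integrable. Then at every Darboux point
\[
\lambda=1-\tfrac12l(l+1)\quad\text{for an integer } l\geq0.
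\]
Moreover, $(m,U)$ belongs to the list~\eqref{eq:list} under each of the following conditions:
\begin{enumerate}
\item[(a)] $l\leq1$ at some Darboux point;
\item[(b)] $U$ is real on $\mathbb R$, $2\pi$-periodic, and has no real poles;
\item[(c)] $U$ is a rational function of $\rme^{\rmi\varphi}$.
\end{enumerate}
\end{theorem}

So the list~\eqref{eq:list} is complete for \emph{every} integer $m$ in two classes: the real periodic functions without real poles, and the rational functions of $\rme^{\rmi\varphi}$ with a Darboux point. For $m\notin\{0,\pm2,-1,-4\}$ the table of \cite{MSP} shrinks to $\lambda\in\{0,1\}$, and $\lambda$ determines the potential up to a rotation and a constant factor.

The proof uses limiting values of the energy, at which the turning points of the radial motion escape to $\sk=\infty$. Continuation of solutions around these points gives maps close to the identity. Their leading terms are explicit in $U$, and they commute if the system is integrable. This yields differential equations for $U$. The use of monodromy goes back to Ziglin \cite{Z}, and we rely on the theorem of Morales, Ramis and Sim\'o \cite{MRS}, recalled in the Appendix. That theorem was combined with Melnikov integrals along complex loops by Yagasaki \cite{Y}. For Theorem~\ref{th:2}(a) and (b) we adapt Combot's comparison argument for flat potentials \cite{C1,C2}.

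\section{Proof of Theorem~\ref{th:1}}\label{sec:1}

The systems in the list are classical. Put
\[
M_1=p_r\cos\varphi-p_\varphi\frac{\ck}{\sk}\sin\varphi,\qquad
M_2=p_r\sin\varphi+p_\varphi\frac{\ck}{\sk}\cos\varphi .
\]
In cases 1, 2 and 3 an additional integral is $p_\varphi^2/2+U$, $p_\varphi$ and $c_2M_1-c_1M_2$, respectively. Case 4 is the Neumann system, with the integral
\[
(c_0-c_1)M_1^2-2c_2M_1M_2+(c_0+c_1)M_2^2+2(c_0^2-c_1^2-c_2^2)\sk^2 .
\]

We turn to necessity. Complex scalings and a shift of $\varphi$ allow us to take $\kappa=1$ and $U(0)=1$. We work under one of two hypotheses:
\begin{enumerate}
\item[(D)] the system is meromorphically integrable and $0$ is a Darboux point;
\item[(R)] the system is rationally integrable.
\end{enumerate}
Under (D), the equations $\varphi=p_\varphi=0$, $H=e$ define a phase curve $\Gamma_e$.

On a level $H=e$ we use one coordinate as the independent variable. Continuation of solutions along a closed path then defines a symplectic map of a two-dimensional section, called a \emph{holonomy map}. It preserves $F$. Below, $e$ is a power of a small parameter $\delta>0$. On each section that we use, $\ck,\sk,p_r,p_\varphi$ are meromorphic in $\delta^{1/2}$ and the section coordinates, up to and including $\delta=0$. We write $\cX_K$ for the Hamiltonian vector field of $K$.

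\begin{lemma}\label{lem:comm}
Let $g_1,g_2$ be holonomy maps defined on a fixed ball and analytic in $\delta\in(0,\delta_0)$. Suppose that, uniformly on the ball,
\[
g_i=\id+\delta^{a_i}\cX_{K_i}+o(\delta^{a_i}),\qquad a_i>0 .
\]
Under (D), suppose also that they correspond to loops on $\Gamma_e$, which passes through the centre of the ball. Then $\{K_1,K_2\}=0$.
\end{lemma}

\begin{proof}
Assume (D) and fix $k$. By Theorem~\ref{th:MRS}, for each $\delta$ there is $N$ such that the $k$-jets of $g_1^N$ and $g_2^N$ commute. One $N$ serves for uncountably many $\delta$, and hence, by analyticity, for all $\delta$. The commutator equals $\id\pm N^2\delta^{a_1+a_2}[\cX_{K_1},\cX_{K_2}]+o(\delta^{a_1+a_2})$. Since $k$ is arbitrary, the two fields commute. Thus $\{K_1,K_2\}$ is constant, and it vanishes at the centre, where both fields vanish.

Under (R) we use Poincar\'e's argument. The polar set of $F$ is invariant, so it does not contain the union of the sections. On a smaller ball we therefore have $F=\sum_{k\geq k_0}\delta^{k/2}F_k$ with holomorphic $F_k$. Some $F_k$ is not constant, because $F$ is independent of $H$. For the first such $F_k$, the identity $F\circ g_i=F$ gives $\{F_k,K_i\}=0$. In dimension two this implies $\{K_1,K_2\}=0$.
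\end{proof}

\paragraph{Coordinates near $\sk=\infty$.}
Let $m\neq0$ and $n=-m$. Near $\varphi=0$ write $U=f^m$ with $f(0)=1$, and put
\[
b=f',\qquad A=f^2+f'^2,\qquad \rmd\theta=\rmd\varphi/f .
\]
A prime always denotes $\rmd/\rmd\varphi$ in this section. Since $A'=2f'(f+f'')$, we see that
\begin{equation}\label{eq:goal}
A\ \text{is constant if and only if $U$ belongs to case 2 or 3.}
\end{equation}
Define $X=1/(f\sin r)$, $Y=-p_r\tan r$ and $P=fp_\varphi+bY$. Then $p_r\rmd r+p_\varphi\rmd\varphi=Y\rmd X/X+P\rmd\theta$ and
\[
2H=-Y^2+2X^n+X^2(AY^2-2bPY+P^2).
\]
We take $e=\delta^n$ and set $X=\delta x$, $(Y,P)=\sqrt{2e}\,(y,p)$ and $\eps=\delta^2$. The energy level becomes
\begin{equation}\label{eq:level}
y^2=x^n-1+\eps x^2(Ay^2-2bpy+p^2).
\end{equation}
With $q=\log x$ as time, the motion is Hamiltonian with the Hamilton function $y(q,\theta,p)$. Our convention is $\rmd G/\rmd q=\{G,y\}$, where $\{G,y\}=G_py_\theta-G_\theta y_p$. Solving~\eqref{eq:level} gives $y=y_0+\eps y_1+\eps^2y_2+\dots$, with $y_0^2=x^n-1$ and
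\begin{equation}\label{eq:y12}
y_1=x^2\Bigl(\frac{Ay_0}2-bp+\frac{p^2}{2y_0}\Bigr),\qquad
y_2=\frac{x^2y_1}{y_0}\Bigl(\frac{3Ay_0}4-\frac{bp}2-\frac{p^2}{4y_0}\Bigr).
\end{equation}
The term $y_0$ does not depend on $(\theta,p)$. Hence the holonomy along a closed path on the curve $y_0^2=\rme^{nq}-1$ is $\id+O(\eps)$. We base all such paths at $x=2$.

Let $\gamma$ encircle the two zeros $q=0$ and $q=2\pi\rmi/n$ of $y_0$, and let $\gamma'=\gamma+2\pi\rmi/n$. Put $I_j=\oint x^jy_0\,\rmd q$ and $J_j=\oint x^j\rmd q/y_0$. Integrating $\rmd(x^jy_0)$ and $\rmd(x^j/y_0)$ we obtain
\begin{equation}\label{eq:red}
(2j+n)I_j=-nJ_j,\qquad n\oint\frac{x^j\rmd q}{y_0^3}=(2j-n)J_j .
\end{equation}
The substitution $q=\rmi(\pi+2t)/n$ shows that $I_j(\gamma)$ is a non-zero multiple of $\int_{-\pi/2}^{\pi/2}\sqrt{\cos t}\;\rme^{\rmi(2j/n+1/2)t}\rmd t$. Cauchy's beta integral \cite[5.12.5]{DLMF} then gives
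\begin{equation}\label{eq:per}
I_j(\gamma)=\frac{C_j}{\Gamma(\frac32+\frac jn)\,\Gamma(1-\frac jn)},\qquad
I_j(\gamma')=\pm\rme^{2\pi\rmi j/n}I_j(\gamma),
\end{equation}
where $C_j\neq0$ and the sign does not depend on $j$.

\paragraph{Positive degrees.}
Let $m>0$, so that $e\to\infty$. By~\eqref{eq:per}, $I_2(\gamma)\neq0$. By~\eqref{eq:y12} and~\eqref{eq:red},
\begin{equation}\label{eq:mel}
\oint_\gamma y_1\,\rmd q=\frac{I_2(\gamma)}{2m}\bigl(mA-(m-4)p^2\bigr).
\end{equation}
We use this loop at both ends $r\to\pi/2\pm\rmi\infty$ of the meridian, and compare the results on the section $r=\pi/2$.

On this section write $\varphi=\sigma$ and $L=p_\varphi/\sqrt{2e}=-\rmi\tan d$, with $\sigma,d$ small and $p_r/\sqrt{2e}$ close to $1$. The geodesic with these initial data is
\begin{equation}\label{eq:geo}
\sin(\varphi-\sigma)=\rmi\sin d\,\cot r .
\end{equation}
Along it, as $r\to\pi/2\pm\rmi\infty$,
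\begin{equation}\label{eq:ends}
\varphi\to\sigma\pm d,\qquad y\to\mp\rmi,\qquad p\to\mp\rmi\,(f'\pm f\tan d),
\end{equation}
where $f$ and $f'$ are evaluated at $\sigma\pm d$.

Let $T_\pm$ be the transport along the flow from $r=\pi/2$ to $x=2$, in the direction of $\pi/2\pm\rmi\infty$. We claim that, as $\delta\to0$, it converges uniformly to the map~\eqref{eq:ends}. Fix a small $X_1>0$. Between $r=\pi/2$ and $X=X_1$ we have $V/e\to0$ uniformly, so the flow converges to the geodesic flow. For $2\delta\leq X\leq X_1$, equation~\eqref{eq:level} reads
\[
y^2=(\delta/X)^m-1+X^2(Ay^2-2bpy+p^2),\qquad (\delta/X)^m\leq\tfrac12 .
\]
So the vector field $\rmd(\theta,p)/\rmd X$ and its derivatives in $(\theta,p)$ are $O(X)$, uniformly in $\delta$. The field converges pointwise to the geodesic one. Gronwall's inequality and dominated convergence prove the claim.

Conjugating the holonomy along $\gamma$ by $T_\pm$, we get two maps of the form $\id+\eps C_\pm\cX_{K_\pm}+o(\eps)$ with $C_\pm\neq0$. By~\eqref{eq:mel} and~\eqref{eq:ends},
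\begin{equation}\label{eq:Kpm}
K_\pm=\bigl[mA+(m-4)(f'\pm f\tan d)^2\bigr]_{\varphi=\sigma\pm d}.
\end{equation}
By Lemma~\ref{lem:comm}, the Jacobian of $K_+,K_-$ with respect to $(\sigma,d)$ vanishes. Write $K_\pm=\sum_jk_j(\sigma)(\pm d)^j$. The terms of order $d^0$ and $d^2$ in the Jacobian give
\begin{equation}\label{eq:jac}
k_0'k_1=0,\qquad 3k_0'k_3+k_2'k_1-2k_2k_1'=0 .
\end{equation}
With $W=f^2$ we have $k_0=mW+(2m-4)f'^2$ and
\[
K_+=k_0(\sigma+d)+(m-4)\bigl[W'(\sigma+d)\tan d+W(\sigma+d)\tan^2d\bigr].
\]
In particular, $k_1=k_0'+(m-4)W'=(2m-4)A'$.

If $m=2$, then $k_0=2U$, $k_1=0$ and $k_3=-\frac23(U'''+4U')$. Thus~\eqref{eq:jac} gives $U'''+4U'=0$, which is case 4.

Let $m\neq2$ and suppose that $A$ is not constant. Then $k_1\neq0$, so $k_0$ is constant. Hence $k_1=(m-4)W'$ and $k_2=(m-4)(W''+W)$. The second equation in~\eqref{eq:jac} says that $k_2/k_1^2$ is constant. Since $k_0$ is constant, $f'^2=c-\eta W$, where $c$ is a constant and $\eta=m/(2m-4)\neq0$. It follows that $W'^2=4W(c-\eta W)$ and $W''=2c-4\eta W$. So, for some constant $\tilde c$,
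\[
2c+(1-4\eta)W=\tilde c\,W(c-\eta W).
\]
As $W$ is not constant, $\tilde c=0$ and $4\eta=1$. This means $m=-2$, a contradiction. Thus $A$ is constant, and~\eqref{eq:goal} applies.

\paragraph{Degree zero.}
Let $m=0$ and $e=1/\delta$, and use the same section $r=\pi/2$. With $r$ as time, the Hamilton function is, up to sign, $(1-L^2/\sin^2r-\delta U)^{1/2}$. Consider the two loops which go once around the cylinder $\C/2\pi\Z$ along $\operatorname{Im}r=\pm1$. For $\delta=0$ their holonomy is trivial. The term of order $\delta$ is generated by a constant multiple of
\[
\oint\frac{U(\varphi)\,\rmd r}{(1-L^2/\sin^2r)^{1/2}}=2\pi U(\sigma\pm d).
\]
The integral is taken along~\eqref{eq:geo}, and it is evaluated by moving the contour to $\pm\rmi\infty$. Lemma~\ref{lem:comm} gives $U'(\sigma+d)U'(\sigma-d)=0$, so $U$ is constant.

\paragraph{Negative degrees.}
It remains to treat $n\geq3$, $n\neq4$. Now $e\to0$, and we compare the loops $\gamma$ and $\gamma'$ on the section $x=2$. Put
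\begin{equation}\label{eq:K}
\nu=\frac n{n+4},\qquad K=p^2-\nu A,\qquad \chi=x^2\Bigl(\frac{Ay_0}{n+4}-\frac{bp}2\Bigr).
\end{equation}
Then $y_1=h_1+\chi_q$, where $h_1=Kx^2/(2y_0)$. Change the variables $(\theta,p)$ by the time-one flow of $\eps\chi$. This change is single-valued along our loops. The new Hamilton function is $\eps h_1+\eps^2h_2+O(\eps^3)$, with
\[
h_2=y_2+\{h_1,\chi\}+\tfrac12\{\chi_q,\chi\}.
\]
The part of $h_2\,\rmd q$ that is even in $y_0$ is a multiple of $x^4\rmd q$, so it is exact. The odd parts of the three summands are, respectively,
\begin{gather*}
x^4\Bigl(\frac{3A^2y_0}8+\frac{(A+2b^2)p^2}{4y_0}-\frac{p^4}{8y_0^3}\Bigr),\qquad
-\frac{x^4(2b_\theta p^2+\nu bA_\theta)}{4y_0},\\
\frac\nu8\,x^4\,bA_\theta\Bigl(y_0+\frac1{y_0}\Bigr).
\end{gather*}
By~\eqref{eq:red} we obtain $\oint h_2\,\rmd q=J_4\widetilde K$, where
\begin{equation}\label{eq:Kt}
\widetilde K=\frac{n-8}{8n}\,p^4+\frac{A+2b^2-2b_\theta}4\,p^2-\frac{n}{8(n+8)}\bigl(3A^2+2bA_\theta\bigr).
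\end{equation}

The functions $h_1$ at different values of $q$ are proportional, so they commute. Therefore the holonomy along each loop is, up to $O(\eps^3)$, the time-one flow of $\frac12\eps J_2K+\eps^2J_4\widetilde K$. By~\eqref{eq:red} and~\eqref{eq:per},
\[
J_2(\gamma)J_4(\gamma')-J_2(\gamma')J_4(\gamma)=\pm\bigl(\rme^{8\pi\rmi/n}-\rme^{4\pi\rmi/n}\bigr)J_2(\gamma)J_4(\gamma).
\]
This number is not zero, because $n$ does not divide $4$. So the commutator of the two maps is $\id+C\eps^3\cX_{\{K,\widetilde K\}}+O(\eps^4)$ with $C\neq0$. We apply Lemma~\ref{lem:comm} to this commutator and the holonomy along $\gamma$, and get
\begin{equation}\label{eq:double}
\{K,\{K,\widetilde K\}\}=0 .
\end{equation}

Suppose that $A$ is not constant. Put $D=f(f+f'')$, so that $A_\theta=2bD$ and $b^2-b_\theta=A-D$. Then $\widetilde K-\frac{n-8}{8n}K^2=\alpha p^2+\beta$, where
\[
2\alpha=sA-D,\qquad s=\frac{2(n+1)}{n+4},\qquad \beta=cA^2-\frac{n}{2(n+8)}\,b^2D,
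\]
and $c$ depends only on $n$. Hence $\{K,\widetilde K\}=ap^3+\tilde ap$, with $a=2\alpha_\theta$ and $\tilde a=2(\beta_\theta+\nu\alpha A_\theta)$. Equation~\eqref{eq:double} becomes
\[
2a_\theta p^4+(2\tilde a_\theta+3\nu A_\theta a)p^2+\nu A_\theta\tilde a=0 .
\]
It gives $\tilde a=0$ and then $a=0$. Thus $\alpha$ and $\beta+\nu\alpha A$ are constant. So $D=sA-2\alpha$ is not constant, and $b^2D$ is a polynomial in $D$.

On the other hand, $D_\theta=2sbD$ and $(f^2)_\theta=2bf^2$. Hence $f^2=\tilde cD^{1/s}$ with $\tilde c\neq0$, and
\[
b^2D=(A-f^2)D=\frac{(D+2\alpha)D}{s}-\tilde cD^{1+1/s}.
\]
This is not a polynomial in $D$, because $\frac12<\frac1s<1$ for $n\geq3$. So $A$ is constant, and~\eqref{eq:goal} completes the proof of Theorem~\ref{th:1}.

\section{Proof of Theorem~\ref{th:2}}

Now $n=-m\in\{1,4\}$, and we assume (D). Put $\mu=1-\lambda$, so that $U''=n\mu U$ at the Darboux point. The word \emph{generic} means outside a countable set of energies. A \emph{reflection} is a $2\times2$ matrix with eigenvalues $1$ and $-1$. In the variables $u=\cot r$ and $w=1/\sin r$, the normal variational equation along $\Gamma_e$ is
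\begin{equation}\label{eq:nve}
p_r(p_r\Phi_u)_u+n\mu w^{n-2}\Phi=0,\qquad p_r^2=2(e-w^n),\qquad w^2=1+u^2 .
\end{equation}

\begin{lemma}\label{lem:l}
The monodromy of~\eqref{eq:nve} on $\Gamma_e$ is non-trivial for small $e>0$ if $n=4$, and for large $e$ if $n=1$. Moreover, $\mu=l(l+1)/2$ for an integer $l\geq0$.
\end{lemma}

\begin{proof}
For $n=4$ take the loop $\gamma$ and let $e\to0$. The leading term of the holonomy is generated by a non-zero multiple of the function $K$ from~\eqref{eq:K}. Its quadratic part is $p^2-\frac12\mu(\mu-1)\theta^2$.

For $n=1$ take the circle $|r|=1$ and let $e\to\infty$. As in the case $m=0$, the leading term is generated by the integral of $V$ along the geodesic~\eqref{eq:geo}. On it, $\varphi=\sigma-L\cot r$ to first order. So the quadratic part is proportional to
\[
\Res_{r=0}\Bigl(\frac{\mu(\sigma-L\cot r)^2}{2\sin r}+\frac{L^2}{2\sin^3r}\Bigr)\rmd r=\frac\mu2\sigma^2+\frac{1-\mu}4L^2 .
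\]
Neither quadratic form vanishes, which proves the first claim. For the second we may assume $\mu\neq0,1$. Then both forms are non-degenerate. So the eigenvalues $t^{\pm1}$ of the monodromy along the chosen loop are non-constant functions of $e$.

Use $w^2$ as the independent variable if $n=4$, and $w$ if $n=1$. Equation~\eqref{eq:nve} becomes Fuchsian on the Riemann sphere, and its monodromy group is still virtually Abelian. It has three points with exponents $0,\frac12$. They are $w^2=\sqrt e,-\sqrt e,1$ for $n=4$, and $w=1,-1,e$ for $n=1$. In the latter case $w=0$ has exponents $0,2$, and substitution of a power series shows that no logarithm occurs. In both cases the difference of the exponents at infinity is $\frac12\sqrt{1+8\mu}$.

Let $R_1,R_2,R_3$ be the reflections at the three points. The chosen loop separates the first two points from the third one and from infinity, so $R_1R_2$ has the eigenvalues $t^{\pm1}$. For generic $e$, $t$ is not a root of unity. Then every element of the group preserves or exchanges the two eigenlines of $R_1R_2$. If $R_3$ preserved them, $R_1R_2R_3$ would have the trace $\pm(t-t^{-1})$. This is impossible for generic $e$, since $R_1R_2R_3$ is the inverse of the monodromy at infinity, whose trace is constant. So $R_3$ exchanges the eigenlines, and that trace is zero. Hence $\sqrt{1+8\mu}$ is an odd integer.
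\end{proof}

\begin{lemma}\label{lem:small}
If $\mu=0$, then $U=1$. If $\mu=1$, then $U=\cos^m\varphi$.
\end{lemma}

\begin{proof}
Let $U_0=1$, $\Phi_1=1$ if $\mu=0$, and let $U_0=\cos^m\varphi$, $\Phi_1=u$ if $\mu=1$. Suppose that $U-U_0$ vanishes at $0$ to a finite order $j$. Then $j\geq3$. Both potentials are integrable and have the same equation~\eqref{eq:nve}. Its general solution is
\[
\Phi=\Phi_1(a_1+a_2\tau),\qquad \tau=\int\frac{\rmd u}{\Phi_1^2p_r}.
\]
The monodromy acts by $a_1\mapsto a_1+Ta_2$, and some $T$ is non-zero by Lemma~\ref{lem:l}. Thus all jets of holonomy maps are unipotent. A virtually Abelian group of unipotent matrices is Abelian, so for each potential these jets commute.

Consider a small loop on $\Gamma_e$ around a puncture $w=\infty$. The form $\rmd\tau$ has no residue there, so the linear holonomy is trivial. The holonomy maps $h$ and $h_0$ of this loop, for $U$ and $U_0$, first differ in degree $j-1$. By variation of constants, the difference is a non-zero multiple of $\cX_R$, where
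\[
R(a_1,a_2)=\Res\,(a_1+a_2\tau)^j\omega,\qquad \omega=\frac{w^{n-2}\Phi_1^j\,\rmd u}{p_r}.
\]
Let $g,g_0$ be the holonomy maps of any other loop. Subtract $g_0h_0=h_0g_0$ from $gh=hg$. The terms of degree $j-1$ show that $R$ is invariant under the linear part of $g$. So $R$ depends only on $a_2$. In particular,
\begin{equation}\label{eq:res}
\Res\omega=\Res\tau\omega=0 .
\end{equation}
We show that~\eqref{eq:res} fails. Non-zero constant factors are omitted, and $\tau$ is taken without a constant term.

Let $\mu=0$. For $n=4$ we have $\omega\sim\rmd u$ and $\tau\sim1/u$. For $n=1$ we have $\omega\sim w^{-3/2}\rmd w$ and $\tau\sim w^{1/2}$. In both cases $\tau\omega$ has a simple pole.

Let $\mu=1$, $n=4$ and $e>0$. With $v=\rmi u$ we have $\omega=v^jE\,\rmd v$ and $\rmd\tau=E\,\rmd v/(v^4-v^2)$, where
\[
E=\bigl(1-e(v^2-1)^{-2}\bigr)^{-1/2}=1+\sum_{k\geq2}E_kv^{-2k},\qquad E_k>0 .
\]
So $\Res\omega\neq0$ for odd $j$. Further, $\tau=\sum_{k\geq1}\tau_kv^{-2k-1}$ with all $\tau_k$ of one sign. So $\Res\tau\omega\neq0$ for even $j$.

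Let $\mu=1$ and $n=1$. Then $\Res\tau\omega$ is a polynomial in $e$. Its coefficient of $e^{j-2}$ is found by replacing $u$ with $w$, that is, from $\omega=w^{j-1}(w-e)^{-1/2}\rmd w$ and $\rmd\tau=w^{-2}(w-e)^{-1/2}\rmd w$. The expansion of $(1-e/w)^{-1/2}$ has positive coefficients. Hence this coefficient is not zero.
\end{proof}

Lemmas~\ref{lem:l} and~\ref{lem:small} prove the formula for $\lambda$ and part (a). In part (b), take a point where $|U|$ is maximal on $\mathbb R$. It is a Darboux point with $\mu\leq0$, so $l=0$ and (a) applies. Part (c) follows from (a) and the next lemma. Its proof uses a second family of particular solutions, and a bound on the degree of an invariant as in Kovacic's algorithm \cite{K}.

\begin{lemma}\label{lem:rat}
Let $U$ be a rational function of $z=\rme^{\rmi\varphi}$ with at least one Darboux point. If all its Darboux points have $\mu_i=l_i(l_i+1)/2$ with $l_i\geq2$, then the system is not meromorphically integrable.
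\end{lemma}

\begin{proof}
Suppose that it is integrable. The equator $r=\pi/2$, $p_r=0$ is invariant, and on it $\dot\varphi^2=2(e-U)$. The normal variational equation is
\begin{equation}\label{eq:eq}
2(e-U)\xi''-U'\xi'+\bigl(2e-(m+2)U\bigr)\xi=0 ,
\end{equation}
with primes denoting $\rmd/\rmd\varphi$. It is Fuchsian in $z$. Let $G$ be its monodromy group on the $z$-sphere, and let $G_1$ be the normal subgroup given by loops in the $\varphi$-plane. All determinants are $\pm1$, and $G_1$ is virtually Abelian by Theorem~\ref{th:MRS}.

A simple zero of $e-U$, called a turning point, has exponents $0,\frac12$. A pole of $U$ of order $k$ in the $\varphi$-plane has exponents $0,1+k/2$. For $k=2$ a logarithm occurs, since $m\neq-2$. At $z=\infty$ we have $\xi\sim z^\varrho$, where
\begin{equation}\label{eq:inf}
\begin{array}{ll}
\varrho=\pm1&\text{if } U\to0,\\[0.2em]
\varrho^2=\dfrac{2e-(m+2)c}{2e-2c}&\text{if } U\to c\neq0,\\[0.8em]
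2\varrho^2+k\varrho=m+2&\text{if } U\sim z^k,\ k>0 .
\end{array}
\end{equation}
The point $z=0$ is treated by the symmetry $z\mapsto1/z$. We also need a relation of the type found in \cite{MP}. If $U\sim z^j$ at $0$ and $U\sim z^k$ at $\infty$, with $jk\neq0$, then the residue theorem for $U\rmd\varphi/U'$ gives
\begin{equation}\label{eq:sum}
\sum_i\frac1{n\mu_i}=\frac1j-\frac1k .
\end{equation}
The sum runs over the Darboux points in $\C/2\pi\Z$.

\emph{Step 1: $G_1$ is irreducible.}
As $e$ tends to the value of $U$ at a Darboux point, two turning points merge. In the limit the exponents there are $\pm1/\sqrt{\mu_i}$. So the eigenvalues $t^{\pm1}$ of the product of the two reflections tend to $\exp(\pm2\pi\rmi/\sqrt{\mu_i})$. Since $\mu_i\geq3$ is a triangular number, $t^4\neq1$ for generic $e$. Hence these reflections have no common eigenvector.

\emph{Step 2: $G$ is infinite for generic $e$.}
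Otherwise there is $N$ such that $g^N=1$ for all $g\in G$, identically in $e$. This identity persists in limits. By Step 1, each $\mu_i$ is then a square, so $\mu_i\geq36$.

Suppose that $U\sim c(\varphi-\varphi_1)^{-k}$ at some point $\varphi_1$. The case $k=2$ is excluded by the logarithm. For $k\neq2$ put $\varphi=\varphi_1+\delta\zeta$ and $e=c\delta^{-k}$, and let $\delta\to0$. The limit of~\eqref{eq:eq} has the solutions $1$ and $\int(1-\zeta^{-k})^{-1/2}\rmd\zeta$. This integral has a non-zero period, by~\eqref{eq:red} and~\eqref{eq:per} with $j=1$ and with $-k$ in place of $n$. So the limit group is infinite, a contradiction.

Thus $U$ is a Laurent polynomial, and we may assume $U\sim z^k$ at infinity with $k>0$. The exponents~\eqref{eq:inf} must be rational. So $k^2+8(m+2)$ is a square, and $k\leq5$. For the same reason $U\sim z^j$ at $0$ with $j\neq0$. There is at least one Darboux point and there are at most $k-j$. Hence~\eqref{eq:sum} gives $0<j<k$ and $jk\geq36$, which is impossible.

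\emph{Step 3: a quadratic invariant.}
Let $e$ be generic. A finite irreducible group has a finite normaliser among matrices of determinant $\pm1$. So $G_1$ is infinite too. Being irreducible and virtually Abelian, it has a one-dimensional torus as the identity component of its Zariski closure. Then $G$ permutes the two eigenlines of this torus. Let $Q$ be the product of two solutions spanning these lines. Analytic continuation changes $Q$ at most by a sign.

All turning points on the $z$-sphere are obtained from one of them by continuation in $e$. So by Step 1, each of their reflections $R$ has a partner reflection $R'\in G$ with $(RR')^4\neq1$. This forces $R$ to exchange the two lines. Hence $Q$ is holomorphic at the turning points. It is bounded at the poles of $U$, so $Q^2$ is a Laurent polynomial. By~\eqref{eq:inf}, its growth at $z=\infty$ is as follows:
\begin{itemize}
\item if $U\to0$, then $Q=O(z^2)$;
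\item if $U\to c\neq0$, then $Q=O(1)$, since $\varrho$ is irrational;
\item if $U\sim z^k$ with $k>0$, then $Q=O(z)$, and $Q=o(z)$ unless $(m,k)=(-1,1)$.
\end{itemize}
As a product of two solutions of~\eqref{eq:eq}, $Q$ satisfies $e\cL_0Q=\cL_1Q$, where
\begin{align*}
\cL_0Q&=2Q'''+8Q',\\
\cL_1Q&=2UQ'''+3U'Q''+U''Q'+2(m+2)(2UQ'+U'Q).
\end{align*}
We can write $Q=\psi Q_1$, where $Q_1$ is a Laurent polynomial of bounded degree. Here $\psi^2$ is a product of distinct factors $z$ and $z-z_i$, and the $z_i$ are poles of $U$. There are finitely many choices of $\psi$. If one of them occurs for infinitely many $e$, then $\cL_0-\cL_1/e$ has a kernel on the corresponding finite-dimensional space for all $e$, including $e=\infty$. The kernel of $\cL_0$ is spanned by $1,z^2,z^{-2}$, so $\psi=1$. Thus $Q=\sum_{a=-2}^2c_az^a$ for generic $e$.

\emph{Step 4: $c_1=c_{-1}=0$.}
By symmetry it suffices to treat $c_1$. The growth estimates leave two cases.

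First let $U=u_1z^{-1}+u_2z^{-2}+\dots$ at infinity. The coefficients of $z^1$ and $z^0$ in $e\cL_0Q=\cL_1Q$ give
\[
6ec_1=6(m+1)u_1c_2,\qquad 4(m+2)u_2c_2+2(m+2)u_1c_1=0 .
\]
If $c_1\neq0$, then $(m+1)u_1c_2\neq0$ and $(m+1)u_1^2=-2eu_2$. This holds for at most one $e$.

Next let $(m,k)=(-1,1)$ and $c_1\neq0$. If $U\sim z^j$ at $0$ with $j\neq0$, the right side of~\eqref{eq:sum} is not positive, which is impossible. So $U$ has a finite non-zero limit at $z=0$, and $Q=c_1z+c_0$. The local exponents show that $Q'$ vanishes at every pole of $U$. Hence $U$ has no poles in the $\varphi$-plane. Then $U$ is linear in $z$ and has no Darboux point, a contradiction.

\emph{Step 5.}
Now $\cL_0Q=0$, so $\cL_1Q=0$. This equation reads
\begin{equation}\label{eq:U}
Q'U''+\bigl(3Q''+2(m+2)Q\bigr)U'+4mQ'U=0 .
\end{equation}
The function $Q$ is not constant, because $U$ is not. At the Darboux point $\varphi=0$, equation~\eqref{eq:U} gives $(4-\mu)Q'(0)=0$. So we may take $Q=c+\cos2\varphi$. The terms of order $\varphi$ in~\eqref{eq:U} then give
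\[
(m+2)(c+1)=8-8/\mu .
\]
If $U\sim z^k$ at infinity, then~\eqref{eq:U} gives $(k-m)(k+4)=0$. So $U\to0$ as $z\to\infty$, and likewise as $z\to0$. Therefore $U$ has a pole in the $\varphi$-plane, of some order $k$. At this pole~\eqref{eq:U} gives $Q'=0$ and $(k-2)Q''=2(m+2)Q$. Hence $\cos2\varphi=\pm1$ there, and
\[
k=\frac4\mu-2\qquad\text{or}\qquad k=4-m-\frac4\mu .
\]
In both cases $\mu$ divides $4$. No triangular number $\mu\geq3$ does.
\end{proof}

\section{Remarks and examples}

The proof of Theorem~\ref{th:1} is local in $\varphi$. Under (D) it uses only the germ of $U$ at the Darboux point, and a first integral meromorphic near the invariant surface $\varphi=p_\varphi=0$.

Our first example is the family $V=\sk^m(r)\cosh\varphi$. In \cite{MSP} the degrees $m=-1$ and $m=-3$ passed the necessary conditions, and their non-integrability was inferred from Poincar\'e sections. For $m=-3$ it now follows from Theorem~\ref{th:1}. For $m=-1$ we have $\lambda=0$, so it follows from Theorem~\ref{th:2}(a). Thus no member of this family with $m\neq-2$ is meromorphically integrable for $\kappa\neq0$. In the flat case, by contrast, $m=-3$ has a quartic integral \cite{MSP}.

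The second example is $V=\sk^m(r)(\cos^m\varphi+\sin^m\varphi)$. For $\kappa=0$ it separates in Cartesian coordinates. Its eigenvalue at $\varphi_0=\pi/4$ is $\lambda=m-1$, which lies in the table of \cite{MSP} for every $m\neq0$. Theorems~\ref{th:1} and~\ref{th:2}(c) show that for $\kappa\neq0$ it is meromorphically integrable only when $m\in\{-2,0,1,2\}$.

The values of $\lambda$ in Theorem~\ref{th:2} cannot all be removed by a better analysis of~\eqref{eq:nve}. For $m=-4$, in the time $\int\rmd u/p_r$, this equation is the Lam\'e equation of integer index $l$. Its monodromy group is Abelian on every non-singular energy level.

Two questions remain open. The first concerns $m=-1,-4$ when $U$ is not rational in $\rme^{\rmi\varphi}$ and all its Darboux points have $l\geq2$. The second concerns potentials without Darboux points. For them we have classified only rational integrability, and only for $m\neq-1,-4$.

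\appendix
\section{Higher variational equations}

Let $\Gamma$ be a non-stationary phase curve of a complex analytic Hamiltonian system. We use the following result of \cite{MRS}.

\begin{theorem}\label{th:MRS}
Suppose that the system is integrable in the Liouville sense, with first integrals that are meromorphic in a neighbourhood of $\Gamma$ and not necessarily independent on $\Gamma$ itself. Then, for every $k\geq1$, the differential Galois group of the variational equation of order $k$, over the field of meromorphic functions on $\Gamma$, has an Abelian identity component.
\end{theorem}

The Galois group contains the monodromy group. The latter is therefore \emph{virtually Abelian}, that is, it has an Abelian subgroup of finite index. It consists of the $k$-jets of the flow continued along loops on $\Gamma$. These jets preserve the energy and the vector field. So they induce the $k$-jets of the holonomy maps on the energy level, and the group of these is virtually Abelian as well. For $k=1$ it is the monodromy group of the normal variational equation.

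\end{document}
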